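\documentclass[a4paper, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, url, hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\n}{\mathfrak{n}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\Enew}{\cE^D(\n\l)^{\l\text{-}\mathrm{new}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
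\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of level raising]{A short proof of level raising for $p$-adic Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Newton's level raising theorem for overconvergent
automorphic forms on a definite quaternion algebra over a totally real field,
under the original hypotheses. Using Poincar\'e series, we check directly that
the two trace maps at the auxiliary prime $\l$ are jointly surjective on finite
slope families. The module of $\l$-new forms therefore commutes with
specialisation of the weight, and the theorem follows on writing down one
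$\l$-new eigenform in one weight. The proof needs no dual automorphic forms, no
pairings and no density of classical points.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{NewH}, Newton proved an analogue for eigenvarieties of the level raising
theorems of Ribet \cite{Ribet}, Taylor \cite{Taylor} and Diamond--Taylor
\cite{DT}, extending to totally real fields his earlier result over $\Q$
\cite{NewQ}. It says that a family of $p$-adic eigenforms which is old at a prime
$\l$ meets an $\l$-new family wherever the usual level raising condition holds,
apart from certain Eisenstein points. The purpose of this paper is to give a
simpler proof.

To state the result, let $D$ be a totally definite quaternion algebra over a
totally real field $F$, with discriminant $\delta$ prime to $p$. Take an ideal
$\n$ of $\OO_F$ prime to $p\delta$ and a prime $\l\nmid\n p\delta$ of norm $q$.
Buzzard's construction \cite{Bu} gives reduced eigenvarieties $\cE^D(\n)$ and
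$\cE^D(\n\l)$ over a weight space $\cW$, of tame levels $U_1(\n)$ and
$U_1(\n)\cap U_0(\l)$. Suppose $\phi$ is a point of $\cE^D(\n)$ and $\alpha$ is a
root of its Hecke polynomial $Y^2-T_\l(\phi)Y+qS_\l(\phi)$. The $\l$-old point
$\phi_\alpha$ attached to this root has $U_\l$-eigenvalue $\alpha$, and takes its
weight and all its other eigenvalues from $\phi$. The following is
\cite[Theorem 4.3]{NewH}, together with the consequence stated in the
introduction to that paper.\footnote{Numbering in \cite{NewH} refers to the arXiv
version of September 2014.} The term `very Eisenstein' and the $\l$-new locus are
recalled in Definition \ref{eisdef} and section \ref{newlocus}.

\begin{theor}
Let $\phi\in\cE^D(\n)$ satisfy $T_\l(\phi)^2=(q+1)^2S_\l(\phi)$, and write the
roots of its Hecke polynomial as $\alpha$ and $q\alpha$. If $\phi$ is not very
Eisenstein, then $\phi_\alpha$ belongs to $\Enew$. It therefore lies on an
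irreducible component of $\cE^D(\n\l)$, of dimension $\dim\cW$, which consists of
$\l$-new points and whose classical points are all special at $\l$.
\end{theor}

The proof has two steps. Let $M$ be a finite slope module of forms of level
$\n\l$ over an affinoid in $\cW$. Its $\l$-new submodule is the kernel of a pair
of trace maps $M\to L\oplus L'$. We first show that this map is surjective
(Proposition \ref{surj}). Its target is projective, so it splits, and every form
in a fibre of $M$ which is killed by both traces lifts to an $\l$-new element of
$M$. Next, if $f$ is an eigenform for $\phi$ and $w$ is the Atkin--Lehner element
at $\l$, then
\[h=\alpha f-f|w\]
is killed by both traces and has the eigenvalues $\phi_\alpha$. It can vanish only
if $\phi$ is very Eisenstein.

The only earlier proof we know in this generality is the one in \cite{NewH};
Zhao \cite{Zhao} follows the same plan for $U(3)$. That proof constructs modules
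of dual forms and a Hecke equivariant pairing. It shows that the composite
$i^\dagger i$ of the degeneracy and trace maps is injective, using the Zariski
density of essentially classical points and the Ramanujan bound (or genericity).
It then compares two chains of lattices through three further pairings, and
controls the quotients by Ihara lemmas over all irreducible subvarieties of an
affinoid in $\cW$, followed by a d\'evissage of Tor modules. All of these steps
are avoided here. In particular, neither the dimension of $\cW$ nor the Leopoldt
defect affects the argument.

Several ideas are taken from earlier work. Strong approximation and the absence of
translation invariant distributions are the two facts behind Newton's Ihara lemmas
\cite[\S2.10]{NewH}, and our Lemmas \ref{translate} and \ref{strong} are versions
of them. The surjectivity statement also occurs in \cite[Corollary 2.25]{NewH}, as
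an output of the duality theory just described. In \cite{NewCC}, Newton
reformulates level raising on the residually irreducible part of the eigencurve as
the assertion that eigenforms killed by the traces move in $\l$-new families. He
proves this by splitting a sequence of completed homology modules and applying
Poincar\'e duality. Thorne \cite{Thorne} deduces level raising for unitary groups
from the vanishing of certain homology groups, and the cokernel of our trace map
is analogous to the one in degree zero. The trace identities we use go back to
Serre \cite[\S3.1]{Serre}, and the old forms killed by both traces are described,
for classical and mod $p$ forms, by Deo and Medvedovsky \cite{DM}. Our contribution
is the direct proof of surjectivity, and its use to reduce the theorem to a
calculation in a single weight. We use the definitions of \cite{NewH}, but none of
its results.

\section{Modules of overconvergent automorphic forms and the trace maps}

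Sections \ref{notation}--\ref{slopes} recall the setting of \cite[Part III]{Bu}.
The goal of the remaining subsections is Corollary \ref{control}.

\subsection{Notation}\label{notation}
Let $K$ be a complete extension of $\Q_p$ which splits $F$, and let $I$ be the set
of embeddings $F\to K$. An element $b$ of $\OO_p=\OO_F\otimes\Z_p$ has an image
$b_i\in K$ for each $i\in I$. The vectors $(b_i)_{i\in I}$ span $K^I$, because
distinct embeddings are linearly independent. For each finite place $v$ choose a
uniformiser $\varpi_v$, which we also view as an idele.

Put $D_f=D\otimes_F\A_{F,f}$. We write $\Nm$ for the reduced norm, and $D^1$,
$D_f^1$ for its kernels on $D^\times$, $D_f^\times$. Fix a maximal order of $D$ and
identify its completion at each $v\nmid\delta$ with $M_2(\OO_v)$. For such $v$ put
$\eta_v=\mat{\varpi_v}001\in\GL_2(F_v)\subset D_f^\times$. The groups
$U_0(\mathfrak a)$ and $U_1(\mathfrak a)$ consist of the units of the completed
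maximal order which are congruent modulo $\mathfrak a$ to $\mat{*}{*}0{*}$ and
$\mat{*}{*}01$ respectively. For a tuple $m=(m_j)_{j\mid p}$ of positive integers,
write $\pi^m=\prod_{j\mid p}\varpi_j^{m_j}$. We shall use three levels:
\[U=U_1(\n)\cap U_0(\pi^m),\qquad U'=w^{-1}Uw,\qquad V=U\cap U'=U\cap U_0(\l),\]
where $w=\mat01{\varpi_\l}0\in\GL_2(F_\l)$. They differ only at $\l$. The element
$w$ normalises $V$, and $w^2=\varpi_\l$ is central. The letter $H$ always denotes
one of $U$, $U'$, $V$.

\subsection{Overconvergent automorphic forms}\label{forms}
Let $X=\Sp(A)$ be a connected affinoid open in the smooth rigid space $\cW$, so
that $A$ is a domain of dimension $\dim\cW$. It carries continuous characters
$\nn,\vv:\OO_p^\times\to A^\times$ such that $\nn\vv^2$ is trivial on a finite
index subgroup of $\OO_F^\times$. For a tuple of radii $r$, with $0<r_i\le1$, let
$\mathbb B_r$ be the union of the polydiscs
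\[\{(z_i)_{i\in I}:|z_i-b_i|\le r_i\text{ for all }i\},\qquad b\in\OO_p.\]
There are finitely many of these, and any two are equal or disjoint. Put
$\cA=\OO(\mathbb B_r\times X)$. We choose $r$ and $m$ as in \cite[Part III]{Bu}, so
that
\[\left(\xi\cdot\mat abcd\right)(z)
=\nn(cz+d)\,\vv(ad-bc)\,\xi\!\left(\frac{az+b}{cz+d}\right)\]
defines a norm-decreasing $A$-linear right action on $\cA$ of the monoid of
matrices in $M_2(\OO_p)\cap\GL_2(F\otimes\Q_p)$ with $\pi^m\mid c$ and
$d\in\OO_p^\times$. Here $\vv(\varpi_j)=1$ for $j\mid p$. For fixed $\xi$ the map
$u\mapsto\xi\cdot u_p$ is continuous on $H$, since analytic functions on closed
polydiscs are uniformly continuous.

The Banach $A$-module of overconvergent forms of level $H$ is
\[\bS(H)=\{f:D^\times\backslash D_f^\times\to\cA\ :\
f(gu)=f(g)\cdot u_p\text{ for all }u\in H\},\]
with the supremum norm. Its elements are continuous functions. Both $\bS(U)$ and
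$\bS(U')$ are submodules of $\bS(V)$.

Fix a finite index subgroup $Z\subset\OO_F^\times$ which lies in $V$ and acts
trivially on $\cA$. The set $D^\times\backslash D_f^\times/H$ is finite, and since
$D$ is totally definite, $Z$ has finite index in each of the groups
$\Gamma_H(g)=H\cap g^{-1}D^\times g$. Evaluation at double coset representatives
identifies $\bS(H)$ with a finite sum $\bigoplus_g\cA^{\Gamma_H(g)/Z}$.

Given a $K$-algebra map from $A$ to a finite field extension $k$ of $K$, we use a
subscript $k$ for $-\otimes_Ak$. Invariants of finite groups commute with base
change in characteristic zero. Hence $\bS(H)_k$ is the space of forms defined as
above with values in $\cA_k=\OO(\mathbb B_r)\otimes_Kk$.

\subsection{Hecke operators and slope decompositions}\label{slopes}
Write $(f|x)(g)=f(gx^{-1})\cdot x_p$. A double coset $H_1xH_2=\coprod H_1x_j$
defines the operator $[H_1xH_2]:f\mapsto\sum f|x_j$. On $\bS(H)$ we have
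\[T_v=[H\eta_vH]\ \ (v\nmid\n p\delta\l),\qquad
S_v=[H\varpi_vH]\ \ (v\nmid\n p\delta),\qquad
U_\pi=\prod_{j\mid p}[H\eta_jH].\]
These commute with the inclusions between our three modules and with the action
of $\GL_2(F_\l)$. The \emph{Hecke operators} of level $U$ are these together with
$T_\l=[U\eta_\l U]$. Those of level $V$ are these together with
$U_\l=[V\eta_\l V]$.

The operator $U_\pi$ is compact. Suppose its characteristic power series on
$\bS(V)$ has a polynomial factor $Q$ which has constant term $1$ and unit leading
coefficient, and is coprime to the complementary factor. Put
$Q^*(Y)=Y^{\deg Q}Q(1/Y)$. By \cite[Theorem 3.3]{Bu} the $A$-module
\[M=\ker\bigl(Q^*(U_\pi):\bS(V)\to\bS(V)\bigr)\]
is finite projective, and has a closed complement on which $Q^*(U_\pi)$ is
invertible. That complement is the image of $Q^*(U_\pi)$, so the continuous
projection $e:\bS(V)\to M$ commutes with every $A$-linear operator which commutes
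with $U_\pi$. By \cite[Theorem 4.6]{Bu}, given an eigenvector $f\in\bS(V)_k$ of
$U_\pi$ with non-zero eigenvalue, we can shrink $X$ around the weight of $f$ and
choose $Q$ so that $Q^*(U_\pi)f=0$, that is, $f\in M_k$.

\subsection{Old and new}\label{oldnew}
Define the trace maps $\tr:\bS(V)\to\bS(U)$ and $\tr':\bS(V)\to\bS(U')$ by
\[\tr f=\sum_{x\in V\backslash U}f|x,\qquad \tr'f=\sum_{x\in V\backslash U'}f|x.\]
Each sum has $q+1$ terms, and the representatives can be taken in $\GL_2(F_\l)$.

\begin{lemma}\label{identities}
For $f\in\bS(V)$ we have
\[f|w^2=S_\l f,\quad \tr'(f|w)=(\tr f)|w,\quad \tr(f|w)=(\tr'f)|w,\quad
U_\l f=(\tr f-f)|w.\]
For $f\in\bS(U)$ we have $\tr f=(q+1)f$ and $\tr(f|w)=T_\l f$.
\end{lemma}
\begin{proof}
The first three identities hold because $w^2=\varpi_\l$, and conjugation by $w$
preserves $V$ and exchanges $U$ with $U'$. Put $\sigma=\mat0110\in\GL_2(\OO_\l)$, so
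that $\sigma w=\eta_\l$. The Bruhat decomposition $U=V\sqcup V\sigma V$ gives
$Uw=Vw\sqcup V\eta_\l V$, which is the fourth identity. The fifth is clear. The
sixth follows from $U\eta_\l U=UwU=\coprod_{x\in V\backslash U}Uwx$.
\end{proof}

The operators $\tr/(q+1)$ and $\tr'/(q+1)$ are idempotents which commute with $e$.
Their images on $M$, namely
\[L=M\cap\bS(U)\qquad\text{and}\qquad L'=M\cap\bS(U'),\]
are thus direct summands of $M$, and in particular projective. The $\l$-old forms
are the elements of $L+L'$. The module of \emph{$\l$-new forms} is
\[M^\new=\ker\bigl((\tr,\tr'):M\to L\oplus L'\bigr).\]
This is the module $\ker(i^\dagger)$ of \cite{NewH}, where
$i^\dagger=([V1U],[V\eta_\l^{-1}U])$: since $V\eta_\l^{-1}U=w^{-1}U$, we have
$i^\dagger f=(\tr f,(\tr'f)|w^{-1})$. By Lemma \ref{identities}, $M^\new$ is stable
under $w$, and
\begin{equation}\label{Ul}
U_\l f=-f|w,\qquad U_\l^2f=S_\l f\qquad\text{for }f\in M^\new.
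\end{equation}
It is therefore stable under all the Hecke operators of level $V$.

\subsection{Translations and strong approximation}
For $b\in\OO_p$, let $\tau_b\in V\cap D_f^1$ be the element which is $\mat1b01$ at
$p$ and $1$ elsewhere. It acts on $\cA$ by $(\xi\cdot\tau_b)(z)=\xi(z+b)$.

\begin{lemma}\label{translate}\leavevmode
\begin{enumerate}
\item The elements $\xi\cdot\tau_b-\xi$ span a dense submodule of $\cA$.
\item An element of $\cA_k$ which is fixed by every $\tau_b$ is a constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $b$ be a power of $p$ with $|b|\le r_i$ for all $i$. Then $\tau_b$ preserves
each polydisc of $\mathbb B_r$, so we may work on one polydisc, where the
polynomials are dense. Fix $i_0\in I$ and put $y=z_{i_0}/b$. The polynomials are
spanned over $A$ by the products $\binom yn R$, with $n\ge0$ and $R$ a monomial in
the differences $z_i-z_{i_0}$. Now $\tau_b$ fixes $R$ and sends $y$ to $y+1$. So
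$\binom ynR=\xi\cdot\tau_b-\xi$ for $\xi=\binom y{n+1}R$.

(2) Differentiating $\xi(z+tb)=\xi(z)$ with respect to $t\in\Z_p$ gives
$\sum_ib_i\,\partial\xi/\partial z_i=0$. The vectors $(b_i)$ span $K^I$, so $\xi$ is
constant on each polydisc. The $\tau_b$ permute the polydiscs transitively, so
these constants agree.
\end{proof}

Since $D$ is split at $\l$, the strong approximation theorem
\cite[Ch.~III, Th\'eor\`eme 4.3]{Vig} says that $D^1\cdot\SL_2(F_\l)$ is dense in
$D_f^1$. We use it in the following standard form.

\begin{lemma}\label{strong}
Let $c$ be a continuous map from $D_f^\times$ to a Hausdorff space. If $c$ is left
invariant under $D^\times$ and right invariant under the components at $\l$ of both
$U$ and $U'$, then it is right invariant under $D_f^1$.
\end{lemma}
\begin{proof}
The group generated by these two components contains the integral elementary
matrices, and also $\sigma\cdot w^{-1}\sigma w=\mat{\varpi_\l}00{\varpi_\l^{-1}}$.
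Conjugating by powers of the latter, we see that it contains all elementary
matrices, hence $\SL_2(F_\l)$. For a normal subgroup of $D_f^\times$, such as
$\SL_2(F_\l)$ or $D_f^1$, left and right invariance are equivalent. So the closed
subgroup $\{s:c(sg)=c(g)\text{ for all }g\}$ contains $D^1$ and $\SL_2(F_\l)$, and
therefore contains $D_f^1$.
\end{proof}

\subsection{Surjectivity of the trace maps}
For $g\in D_f^\times$ and $\xi\in\cA$, define a Poincar\'e series on $D_f^\times$ by
\[P_H(g,\xi)(y)=\sum_{u\in Z\backslash\Sigma_H(g,y)}\xi\cdot u_p,
\qquad\text{where }\Sigma_H(g,y)=H\cap g^{-1}D^\times y.\]
The set $\Sigma_H(g,y)$ is a coset of $\Gamma_H(g)$ if $y\in D^\times gH$, and is
empty otherwise. So the sum is finite.

\begin{lemma}\label{poincare}\leavevmode
\begin{enumerate}
\item The functions $P_H(g,\xi)$ belong to $\bS(H)$ and span it.
\item We have $P_H(\gamma gu,\xi\cdot u_p)=P_H(g,\xi)$ for $\gamma\in D^\times$ and
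$u\in H$. Moreover $P_H(g,\xi)$ is $A$-linear and continuous in $\xi$, and
continuous in $g$.
\item We have $\tr P_V(g,\xi)=P_U(g,\xi)$ and $\tr'P_V(g,\xi)=P_{U'}(g,\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma,\gamma'\in D^\times$ and $u,u'\in H$ we have
$\Sigma_H(\gamma gu,\gamma'yu')=u^{-1}\Sigma_H(g,y)u'$. This shows that
$P_H(g,\xi)\in\bS(H)$, and gives the formula in (2). If $f\in\bS(H)$ is supported
on $D^\times gH$, then every term of $P_H(g,f(g))(y)$ equals $f(gu)=f(y)$. Hence
$P_H(g,f(g))=[\Gamma_H(g):Z]f$, which proves (1). The continuity statements follow
from $|P_H(g,\xi)|\le|\xi|$ and $P_H(gu,\xi)=P_H(g,\xi\cdot u_p^{-1})$. Part (3)
follows from $\Sigma_H(g,y)=\coprod_{x\in V\backslash H}\Sigma_V(g,yx^{-1})x$.
\end{proof}

\begin{proposition}\label{surj}
The map $(\tr,\tr'):M\to L\oplus L'$ is surjective.
\end{proposition}
\begin{proof}
Let $C$ be the cokernel. It is Hausdorff, because submodules of finite Banach
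$A$-modules are closed \cite[3.7.3]{BGR}. Define continuous $A$-linear maps
$\lambda:\bS(U)\to C$ and $\lambda':\bS(U')\to C$ by sending $f$ to the classes of
$(ef,0)$ and $(0,-ef)$ respectively. Their images span $C$. Since $e$ commutes with
the traces, $\lambda\circ\tr=\lambda'\circ\tr'$. Applying this to $P_V(g,\xi)$, we
may put
\[c(g,\xi)=\lambda(P_U(g,\xi))=\lambda'(P_{U'}(g,\xi)).\]
By Lemma \ref{poincare}(2), the function $g\mapsto c(g,\xi)$ is continuous and left
invariant under $D^\times$. The first expression shows that it is right invariant
under the component of $U$ at $\l$, and the second shows the same for $U'$. By
Lemma \ref{strong} it is right invariant under $D_f^1$, and in particular under
$\tau_b$. Using Lemma \ref{poincare}(2) again, we get
\[c(g,\xi\cdot\tau_b)=c(g\tau_b,\xi\cdot\tau_b)=c(g,\xi).\]
So the continuous linear map $\xi\mapsto c(g,\xi)$ vanishes, by Lemma
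\ref{translate}(1). The Poincar\'e series span $\bS(U)$ and $\bS(U')$, so
$\lambda=\lambda'=0$ and $C=0$.
\end{proof}

\begin{corollary}\label{control}
The natural map $M^\new\otimes_Ak\to M_k$ is an isomorphism onto
$\{h\in M_k:\tr h=\tr'h=0\}$.
\end{corollary}
\begin{proof}
The sequence $0\to M^\new\to M\to L\oplus L'\to0$ is exact, and it splits because
$L\oplus L'$ is projective. So it remains exact after tensoring with $k$. Finally
$L_k$ and $L'_k$ inject into $M_k$, since $L$ and $L'$ are direct summands of $M$.
\end{proof}

\section{Raising the level}

In this section the weight is fixed. We take a map $A\to k$ as in section
\ref{forms}, with image $k_0$, and a non-zero $f\in\bS(U)_k$ which is an
eigenvector for the Hecke operators of level $U$. We write $\phi$ for its system
of eigenvalues, and regard $\nn$ and $\vv$ as taking values in $k_0^\times$.

\subsection{Very Eisenstein systems of eigenvalues}
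Let $F^{\times,+}$ be the group of totally positive elements of $F$, and put
\[G=F^{\times,+}\backslash\A_{F,f}^\times
=F^\times\backslash\A_F^\times/F_\infty^{\times,+}.\]
The next definition is \cite[Definitions 2.19 and 3.1]{NewH} in the case of a
maximal ideal.

\begin{definition}\label{eisdef}
The system $\phi$ is \emph{very Eisenstein} if $\nn:\OO_p^\times\to k_0^\times$ has
finite order and there exist
\begin{itemize}
\item a finite \'etale extension $B$ of $k_0$,
\item a continuous character $\psi:G\to B^\times$, trivial on the norms of the
prime-to-$p$ part of $U_1(\n)$,
\item a finite Abelian extension $F'/F$,
\end{itemize}
such that $\psi(\varpi_v)\in k_0^\times$ and $T_v(\phi)=(\N v+1)\psi(\varpi_v)$ for
every $v\nmid\n p\delta\l$ which splits completely in $F'$.
\end{definition}

\begin{lemma}\label{eis}
If $f$ also belongs to $\bS(U')_k$, then $\phi$ is very Eisenstein.
\end{lemma}
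\begin{proof}
By Lemma \ref{strong}, $f$ is right invariant under $D_f^1$. Its values are
therefore fixed by $u_p$ for all $u\in U\cap D_f^1$. Taking $u=\tau_b$, we see from
Lemma \ref{translate}(2) that they are constants. Taking $u_p=\mat{d^{-1}}00d$ with
$d\in\OO_p^\times$, we then see that $\nn$ is trivial.

The reduced norm maps $D_f^\times$ onto $\A_{F,f}^\times$ and $U$ onto
$\widehat\OO_F^\times$. It maps $D^\times$ onto $F^{\times,+}$, by the
Hasse--Schilling--Maass theorem \cite[Ch.~III, Th\'eor\`eme 4.1]{Vig}. So
$f=\theta\circ\Nm$ for a non-zero function $\theta:G\to k$, which satisfies
\[\theta(xy)=\vv(y_p)\theta(x),\qquad
(\N v+1)\theta(x\varpi_v^{-1})=T_v(\phi)\theta(x)\]
for all $x\in G$, $y\in\widehat\OO_F^\times$ and $v\nmid\n p\delta$. The solutions of
these equations form a vector space which is stable under translation by the
Abelian group $G$. It is finite dimensional, because the narrow class group is
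finite. Over some finite extension $B$ of $k$ it therefore contains a common
eigenvector for $G$, which after scaling is a character $\psi^{-1}$. The equations
now read
\[\psi(y)=\vv(y_p)^{-1},\qquad T_v(\phi)=(\N v+1)\psi(\varpi_v).\]
The first shows that $\psi$ is continuous and unramified away from $p$. Let $F'$ be
the narrow Hilbert class field. If $v$ splits completely in $F'$ then
$\varpi_v\in F^{\times,+}\widehat\OO_F^\times$, so
$\psi(\varpi_v)\in\vv(\OO_p^\times)\subset k_0^\times$.
\end{proof}

\subsection{An eigenform which is both old and new}
Suppose that $T_\l(\phi)^2=(q+1)^2S_\l(\phi)$, and put
$\alpha=T_\l(\phi)/(q+1)\in k$. Then $\alpha^2=S_\l(\phi)\ne0$, and the roots of the
Hecke polynomial are $\alpha$ and $q\alpha$.

\begin{proposition}\label{stab}
The form $h=\alpha f-f|w\in\bS(V)_k$ satisfies $\tr h=\tr'h=0$, and the Hecke
operators of level $V$ act on it through $\phi_\alpha$. If $\phi$ is not very
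Eisenstein, then $h\ne0$.
\end{proposition}
\begin{proof}
Lemma \ref{identities} gives
\[\tr h=(q+1)\alpha f-T_\l f=0,\qquad h|w=\alpha f|w-\alpha^2f=-\alpha h.\]
By the same lemma, $-\alpha\tr'h=\tr'(h|w)=(\tr h)|w=0$ and
$U_\l h=-h|w=\alpha h$. The other Hecke operators commute with $w$, so they act on
$h$ as they do on $f$. If $h=0$ then $f=\alpha^{-1}f|w$ belongs to $\bS(U')_k$, and
Lemma \ref{eis} applies.
\end{proof}

\section{Application to eigenvarieties}

\subsection{The $\l$-new locus}\label{newlocus}
We recall what is needed from the construction in \cite[\S5 and Part III]{Bu}. A
point of $\cE^D(\n)$ or $\cE^D(\n\l)$ is determined by its weight and its Hecke
eigenvalues. If its residue field is $k$, these are the eigenvalues of an eigenform
in $\bS(U)_k$ or $\bS(V)_k$ respectively, with non-zero $U_\pi$-eigenvalue. As $X$
and $Q$ vary, the modules $M$ glue to a coherent sheaf on the spectral variety of
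$U_\pi$. The space $\cE^D(\n\l)$ is finite over the spectral variety, and is glued
from the affinoids $\Sp(\bT^{\mathrm{red}})$, where $\bT\subset\End_A(M)$ is the
$A$-algebra generated by the Hecke operators of level $V$.

The traces commute with $U_\pi$ and with changes of $X$, $r$ and $m$, so they are
endomorphisms of this sheaf. Hence the modules $M^\new$ glue to a coherent
subsheaf, which is Hecke stable. We define $\Enew$ to be its support in
$\cE^D(\n\l)$, with the reduced structure. On each chart it is
$\Sp(\bT^{\new,\mathrm{red}})$, where $\bT^\new$ is the image of $\bT$ in
$\End_A(M^\new)$. It is therefore the space defined in
\cite[Proposition 4.2]{NewH}. For completeness we verify its standard properties,
which are needed only for the last sentence of the theorem.

\begin{lemma}\label{components}
The space $\Enew$ is a union of irreducible components of $\cE^D(\n\l)$, each of
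dimension $\dim\cW$. Its classical points\footnote{As in \cite{NewH}, forms which
factor through $\Nm$ are not counted as classical.} come from automorphic
representations whose factor at $\l$ is a twist of the Steinberg representation.
\end{lemma}
\begin{proof}
The algebras $\bT$ and $\bT^\new$ are finite and torsion free over the domain $A$.
A minimal prime of either consists of zero divisors, so meets $A$ in $0$, and the
quotient by it has dimension $\dim A$. Both spaces are thus equidimensional of
dimension $\dim\cW$, which gives the first claim.

Let $\Pi$ be an automorphic representation giving rise to a classical point of
$\Enew$. The factor $\Pi_\l$ has an Iwahori fixed vector, and it is infinite
dimensional by Lemma \ref{strong}. Such a representation is either a twist of
Steinberg or an irreducible unramified principal series \cite{Cas}. In the second
case its Iwahori invariants have a basis $f,f|w$ with $f$ spherical, and
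irreducibility means that the roots of the Hecke polynomial of $f$ are not in the
ratio $q^{\pm1}$. By Lemma \ref{identities},
\[U_\l f=q\,f|w,\qquad U_\l(f|w)=(T_\l f)|w-S_\l f,\]
so these roots are the eigenvalues of $U_\l$. By (\ref{Ul}) one of them, say
$\beta$, has square equal to the eigenvalue of $S_\l$. The other is then $q\beta$,
which rules out the second case.
\end{proof}

\subsection{The level raising theorem}

\begin{theorem}\label{raise}
Let $\phi\in\cE^D(\n)$ satisfy $T_\l(\phi)^2=(q+1)^2S_\l(\phi)$, and write the
roots of its Hecke polynomial as $\alpha$ and $q\alpha$. If $\phi$ is not very
Eisenstein, then $\phi_\alpha$ belongs to $\Enew$. It therefore lies on an
irreducible component of $\cE^D(\n\l)$, of dimension $\dim\cW$, which consists of
$\l$-new points and whose classical points are all special at $\l$.
\end{theorem}
\begin{proof}
Let $k$ be the residue field of $\phi$, and let $f\in\bS(U)_k$ be an eigenform for
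$\phi$. As in section \ref{slopes}, choose $X$ and $Q$ so that $f\in M_k$. Since $w$
preserves $M$, the form $h=\alpha f-f|w$ also lies in $M_k$. By Proposition
\ref{stab} it is non-zero, it is killed by both traces, and $\bT$ acts on it
through $\phi_\alpha$. By Corollary \ref{control} it lies in $M^\new\otimes_Ak$. So
every element of $\bT$ which kills $M^\new$ kills $h$, and $\phi_\alpha:\bT\to k$
factors through $\bT^\new$. This says that $\phi_\alpha\in\Enew$. The last
assertion follows from Lemma \ref{components}.
\end{proof}

\begin{remark}
Corollary \ref{control} involves no hypothesis on Hecke eigenvalues. Thus every
finite slope eigenform of level $V$ which is killed by both traces gives a point of
$\Enew$, whether or not it is Eisenstein. The exclusion of very Eisenstein points
in Theorem \ref{raise} serves only to ensure that $h\neq0$.
\end{remark}

\begin{remark}
The proof is unchanged if the eigenvarieties are built with further commuting Hecke
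operators at places dividing $\n p\delta$, since these commute with $w$ and with
the traces. This gives the variant for full eigenvarieties in
\cite[Remark 4.5]{NewH}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert.
\emph{Non-Archimedean analysis}. Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{Bu} K.~Buzzard. Eigenvarieties. In \emph{$L$-functions and Galois
representations}, London Math. Soc. Lecture Note Ser. 320, pages 59--120.
Cambridge Univ. Press, 2007.

\bibitem{Cas} W.~Casselman. The unramified principal series of $p$-adic groups. I.
The spherical function. \emph{Compositio Math.}, 40:387--406, 1980.

\bibitem{DM} S.~V. Deo and A.~Medvedovsky. Newforms mod $p$ in squarefree level,
with applications to Monsky's Hecke-stable filtration. With an appendix by
A.~Ghitza. arXiv:1808.04588.

\bibitem{DT} F.~Diamond and R.~Taylor. Non-optimal levels of mod $l$ modular
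representations. \emph{Invent. Math.}, 115:435--462, 1994.

\bibitem{NewQ} J.~Newton. Geometric level raising for $p$-adic automorphic forms.
\emph{Compos. Math.}, 147:335--354, 2011. arXiv:0903.3541.

\bibitem{NewCC} J.~Newton. Level raising and completed cohomology.
\emph{Int. Math. Res. Not.}, 2011. arXiv:1008.1487.

\bibitem{NewH} J.~Newton. Level raising for $p$-adic Hilbert modular forms.
arXiv:1409.6533.

\bibitem{Ribet} K.~A. Ribet. Congruence relations between modular forms. In
\emph{Proceedings of the International Congress of Mathematicians (Warsaw, 1983)},
pages 503--514. PWN, 1984.

\bibitem{Serre} J.-P. Serre. Formes modulaires et fonctions z\^eta $p$-adiques. In
\emph{Modular functions of one variable III}, Lecture Notes in Math. 350, pages
191--268. Springer, 1973.

\bibitem{Taylor} R.~Taylor. On Galois representations associated to Hilbert modular
forms. \emph{Invent. Math.}, 98:265--280, 1989.

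\bibitem{Thorne} J.~A. Thorne. A $p$-adic approach to the existence of
level-raising congruences. arXiv:2212.03591.

\bibitem{Vig} M.-F. Vign\'eras. \emph{Arithm\'etique des alg\`ebres de quaternions}.
Lecture Notes in Math. 800, Springer, 1980.

\bibitem{Zhao} R.~Zhao. $p$-adic level raising on the eigenvariety for $U(3)$.
arXiv:2504.00821.

\end{thebibliography}
\end{document}
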